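# PTIME Computation of Reachability Sets of Two-Dimensional Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reachability set of a two-dimensional vector addition system with states (2-VASS) has been known since 1979 to be definable in Presburger arithmetic. We prove that, for unary updates and a binary initial configuration, a quantifier-free definition is computable in polynomial time. Reachability between binary configurations is therefore in PTIME. The known bound was NP, with PTIME only for simple linear path schemes. We also settle the complexity of containment and equivalence of 2-VASS reachability sets: both are coNP-complete for unary updates and PSPACE-complete for binary updates.

## 1 Introduction

We give a polynomial-time algorithm that computes the whole reachability set of a 2-VASS whose updates are written in unary. A 2-VASS is a finite automaton with two counters. Each transition adds a fixed vector to the counters, which must stay nonnegative.

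Given an initial configuration $s$ and a state $q$, a *closed form* is a quantifier-free Presburger formula that defines the counter values with which $q$ is reachable from $s$. Our main result is that a closed form is computable in polynomial time, even when $s$ is written in binary. Evaluating it decides reachability of a binary target. Comparing two closed forms leads to tight bounds for containment and equivalence.

A small system can have a complicated reachability set. A chain of doubling gadgets creates exponentially large thresholds, and cycles of distinct prime lengths create an exponentially large period. Known descriptions of the set are unions over exponentially many *path schemes*. A polynomial-time algorithm can enumerate neither the schemes, nor the configurations below the thresholds, nor the residues modulo the period.

**Overview.** We adapt the method by which Konečný [9] computes transitive closures of octagonal relations. He groups short path schemes into polynomially many classes and normalizes all paths so that these classes suffice. His normalization rests on a dichotomy for a *corner*, a path that returns to the position it left. A long corner can be shortened, or it contains repeating parts whose displacements cancel, whose total weight is nonzero, and which can be pumped.

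After the background in Sections 2 and 3, we treat schemes with at most nine loops (Section 4). They fall into polynomially many classes.

Next, we normalize runs (Section 5). Here a corner starts and ends near the same axis, and the counter along that axis plays the role of the weight. Pumping a corner places its endpoint in a *wide* arithmetic progression, one whose extent is a polynomial fraction of its largest element. A normalized run meets such a progression after every few heavily iterated loops.

Then, we compute these progressions round by round (Section 6). Disjoint wide progressions grow geometrically, so only polynomially many remain after merging.

Finally, Section 7 treats containment and equivalence, and Section 8 concludes.

**Related work.** Hopcroft and Pansiot [7] proved that reachability sets of 2-VASS are effectively semilinear, and that this fails in dimension three. Howell, Rosier, Huynh and Yen [8] derived doubly exponential time bounds for reachability, containment and equivalence in dimension two. In arbitrary dimension, equivalence is undecidable [6].

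Leroux and Sutre [10] showed that finitely many path schemes capture the reachability relation of a 2-VASS. Blondin et al. [1] bounded these schemes. They proved that reachability is PSPACE-complete for binary updates and in NP for unary updates, and their NP argument allows binary endpoints. Their bounds can also be used to improve [8] for containment and equivalence, but we know of no earlier matching bounds for those problems. When the endpoints are unary too, reachability is NL-complete [5]. Small approximations of 2-VASS reachability sets appear in [4], and polynomially many representative cycles are used for coverability in [11].

The closest work is by Chistikov et al. [2]. They decide reachability between binary configurations in PTIME for a unary *simple linear path scheme*, that is, a single path with self-loops. They show that almost all loops are taken either a few times or until an axis is approached. They also observe that a pair of loops multiplies a counter by a rational factor, which leaves polynomially many relevant regions. Our wide progressions develop this observation. We remove the restriction on the control graph, and we compute the whole set.

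## 2 Preliminary Definitions

Vectors are compared componentwise, and $\|v\|$ is the maximum norm. Atoms of Presburger formulas have the form $a\cdot x\ge b$ or $a\cdot x\equiv b \pmod d$. We call the entries of $a$ *coefficients*, $b$ the *constant* and $d$ the *modulus*. Bounds on these numbers refer to absolute values.

Pottier [12] bounds the entries of the minimal solutions over $\mathbb N$ of $Ax=0$ by $(1+\alpha)^r$, where $A$ has $r$ rows, each of 1-norm at most $\alpha$. Adding slack variables and one variable for the constants gives the following.

**Proposition 1.** Consider a system of $O(1)$ linear equations and inequalities in $O(1)$ unknowns over $\mathbb N$, with coefficients and constants at most $C\ge2$. There is $D=C^{O(1)}$ such that every solution is the sum of one solution and finitely many solutions of the homogeneous system, all with entries at most $D$.

We also need a bound for Cooper's quantifier elimination [3].

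**Lemma 1.** Let $\varphi$ have $O(1)$ atoms, variables and quantifiers, coefficients and moduli at most $C\ge 2$, and constants at most $U\ge1$. An equivalent quantifier-free formula is computable in time polynomial in $C$ and $\log U$. Its coefficients and the least common multiple of its moduli are at most $C^{O(1)}$, and its constants are at most $C^{O(1)}U$.

## 3 Vector Addition Systems and Path Schemes

**Definition 1.** A *2-VASS* consists of a finite set $Q$ of states and a finite set $T\subseteq Q\times\mathbb Z^2\times Q$ of transitions. A *configuration* $p(u)$ has $p\in Q$ and $u\in\mathbb N^2$. A transition $(p,v,q)$ leads from $p(u)$ to $q(u+v)$ if $u+v\ge0$. We write $\mathrm{Reach}(s,q)$ for the set of all $u$ such that $s\to^* q(u)$.

Let $\|T\|\ge1$ bound the norms of the updates, and put $n=|Q|+\|T\|$. For unary updates, $n$ is linear in the input size.

The *size* of a path is the sum of $\max(1,\|v\|)$ over its updates $v$. Its *effect* $\mathrm{eff}(\pi)$ is the sum of its updates. Its *drop* $\mathrm{drop}(\pi)$ is the least vector from which it can be executed.

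**Definition 2.** A *path scheme* is an expression $\theta=\sigma_0\beta_1^+\sigma_1\cdots\beta_k^+\sigma_k$, where $\sigma_0\beta_1\sigma_1\cdots\beta_k\sigma_k$ is a path and each *loop* $\beta_i$ is a cycle. The $\sigma_i$ may be empty. The size of $\theta$ is the size of this path. *Exponents* $m_1,\dots,m_k\ge1$ determine the *instance* $\sigma_0\beta_1^{m_1}\sigma_1\cdots\beta_k^{m_k}\sigma_k$. We write $\mathrm{post}_\theta(X)$ for the configurations reached from $X$ by instances of $\theta$.

Let $e_i=\mathrm{eff}(\beta_i)$. For an instance started with vector $u$, the *junctions* $u_i$ and $u_i'=u_i+m_ie_i$ are the vectors just before and just after $\beta_i^{m_i}$. The iterations of a loop start on a line segment, so only the first and last need checking. Hence the instance can be executed if and only if, for all $1\le i\le k$,

$$u\ge\mathrm{drop}(\sigma_0),\quad u_i\ge\mathrm{drop}(\beta_i),\quad u_i'\ge\mathrm{drop}(\beta_i)+e_i,\quad u_i'\ge\mathrm{drop}(\sigma_i).\tag{1}$$

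All right-hand sides have entries at most the size of $\theta$.

**Theorem 1** ([1, Theorem 1]). There are bounds $L=n^{O(1)}$ and $K=O(|Q|^2)$ such that, whenever $s\to^*t$, we have $t\in\mathrm{post}_\theta(s)$ for a scheme $\theta$ of size at most $L$ with at most $K$ loops.

We take $L\ge|Q|\cdot\|T\|$, so that every simple cycle has size at most $L$.

## 4 Closed Forms for Short Path Schemes

A scheme is *$C$-short* if it has at most nine loops and each $\sigma_i$ and $\beta_i$ has size at most $C$. The *profile* of a path consists of its first state, last state, effect and drop. By (1), $\mathrm{post}_\theta$ depends only on the profiles of the $\sigma_i$ and $\beta_i$.

There are polynomially many profiles of paths of size at most $C$. The profile and size of a path determine those of its extension by a given transition, so dynamic programming finds a path for each profile. Combining at most nineteen such paths proves the next lemma.

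**Lemma 2.** In time polynomial in $n$ and $C$, one can compute a set of $C$-short schemes, called *representatives*, such that every $C$-short scheme has the same map $\mathrm{post}$ as some representative.

A *horizontal line* is a set $\{q(z,a)\mid z\in\mathbb N\}$, and a *vertical line* is a set $\{q(a,z)\mid z\in\mathbb N\}$. We call $a$ the *offset*, and identify subsets of a line with subsets of $\mathbb N$. A *progression* of step $g\ge1$ is a set $\{l,l+g,\dots,h\}$ or $\{l,l+g,\dots\}$.

**Proposition 2.** Let $\theta$ be $C$-short. Let $\Pi$ be a single configuration, or a progression of step at most $C$ on a line, and let $U$ bound its coordinates, or its offset and finite endpoints. Then $\mathrm{post}_\theta(\Pi)$ is defined by a formula with $O(1)$ atoms, variables and quantifiers, with coefficients and moduli at most $C$, and with constants $O(C+U)$.

Indeed, it suffices to quantify the start vector and the exponents, and to state membership in $\Pi$, the inequalities (1) and the final vector.

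## 5 Normalization of Runs

Let $s\to^*t$, and fix a scheme given by Theorem 1. Among the exponent vectors leading from $s$ to $t$, take the lexicographically least. We call the resulting run *normalized*.

Put $B=3L^3$. A *border* is a line of offset at most $B$. A loop is *big* if its exponent exceeds $2L^2$. Any three vectors in the plane are linearly dependent, so iterations can be traded between three big loops unless a border interferes.

**Lemma 3 (Returning to a border).** If loops $i<j<l$ of a normalized run are big, then one of the junctions $u_i',u_{i+1},\dots,u_l$ lies on a border.

**Corners.** A *corner* is a run whose two ends both lie on horizontal lines of small offset, or both on vertical ones.

For example, take the loop $(-1,2)$ followed by the loop $(1,-1)$. From $(z,0)$ they return to the axis at every $(z',0)$ with $z<z'\le2z$. If the first loop is $(-1,1)$ instead, they return only to $(z,0)$, and one iteration of each is enough. These two behaviours are the only ones a long corner can have.

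**Definition 3 (Wide progressions).** A finite progression with least element $l$, greatest element $h$ and step $g$ is *$C$-wide* if $g\le C$ and $h\le C(h-l+1)$.

In particular, $\{z\}$ is $C$-wide when $z\le C$.

**Lemma 4 (Corner shortening / pumping).** There is an increasing polynomial $R$, with $R(C)\ge C$, such that the following holds. Let $\theta$ have at most eight loops and size at most $C\ge2$. Suppose that exponents $m$ lead from $p(z,a)$ to $q(z',a')$, where $a,a'\le C$. Then at least one of the following is true:

1. All exponents are at most $R(C)$.
2. Some exponents $m'\le m$ with $m'\ne m$ also lead from $p(z,a)$ to $q(z',a')$.
3. The value $z'$ lies in an $R(C)$-wide progression whose elements $z''$ all satisfy $q(z'',a')\in\mathrm{post}_\theta(p(z,a))$.

The same holds with the coordinates exchanged.

**Decomposing normalized runs.** We fix
$$P=L\cdot R(B),\qquad W=B+P\cdot R(P).$$
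Both are $n^{O(1)}$. From now on, *short* means $P$-short and *wide* means $W$-wide. A loop is *huge* if its exponent exceeds $R(B)$. Huge loops are big.

To *unroll* a loop is to write out its iterations as part of a $\sigma_i$. Unrolling all loops that are not big gives size at most $B$. Unrolling any set of loops that are not huge gives size at most $P$.

Consider a portion of a normalized run between two junctions, with some loops unrolled. Alternative 2 of Lemma 4 cannot hold for it, since that would give lexicographically smaller exponents for the whole run.

**Theorem 2.** If $s\to^*t$, there are configurations $s=c_0,c_1,\dots,c_r$ with $r\le K$ such that:

- for $1\le j\le r$, there are a short scheme $\theta$ and a wide progression $\Pi$ on a border with $c_j\in\Pi\subseteq\mathrm{post}_\theta(c_{j-1})$;
- $t\in\mathrm{post}_\theta(c_r)$ for some short scheme $\theta$.

*Proof.* We choose the $c_j$ among the junctions of a normalized run. Let $c$ be the last configuration chosen. If at most eight huge loops follow $c$, unroll the other loops. The rest of the run is then an instance of a short scheme, and we stop.

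Otherwise, let $H_1,\dots,H_9$ be the next nine huge loops. Apply Lemma 3 to $H_3$ and the two big loops immediately before it, and again to $H_3$ and the two immediately after it. We obtain junctions $v$ and $v'$ on borders, with $v$ between $H_1$ and $H_3$, and $v'$ between $H_3$ and $H_5$. The portion from $v$ to $v'$ contains at most three big loops.

In the same way, $H_7$ gives junctions $w$ between $H_5$ and $H_7$, and $w'$ between $H_7$ and $H_9$. For each of the four junctions fix a border containing it. Its *type* is horizontal or vertical accordingly.

*Case 1: $v,v'$ have the same type, or $w,w'$ do.* Apply Lemma 4 with $C=B$ to that portion, after unrolling the loops that are not big. Alternative 1 fails because the portion contains a huge loop. So alternative 3 holds, and we choose the end of the portion as the next configuration.

The required scheme consists of the run from $c$ to the start of the portion, with only its huge loops kept, followed by the scheme of the portion. It has at most $6+3$ loops and size at most $P$.

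*Case 2: both pairs have different types.* One of $w,w'$, call it $w''$, has the type of $v$. Apply Lemma 4 with $C=P$ to the portion from $v$ to $w''$, keeping only its at most seven huge loops. If alternative 3 holds, choose $w''$.

If alternative 1 holds, the run from $v$ to $w''$ has size at most $P\cdot R(P)$, and it passes through $v'$. One coordinate is at most $B$ at $v$, and the other is at most $B$ at $v'$. So both coordinates of $v'$ are at most $W$. Thus $\{v'\}$ is wide, and we choose $v'$. In either situation, keeping only the huge loops after $c$ gives a short scheme.

Every choice passes at least one loop, so $r\le K$. ∎

## 6 Closed Forms for Reachability Sets

Theorem 2 says that it suffices to remember the reachable configurations that lie in wide progressions on borders. We show that such sets have small descriptions (Section 6.1), that one step can be computed (Section 6.2), and that $K$ steps give a closed form (Section 6.3).

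### 6.1 Counting Wide Progressions

For $X\subseteq\mathbb N$ and $0\le r<g\le W$, let $X^{[g,r]}$ be the union of all wide progressions of step $g$ contained in $X\cap(r+g\mathbb Z)$. The *components* of a subset of $r+g\mathbb Z$ are its maximal progressions of step $g$.

**Proposition 3.** Let $Y\subseteq r+g\mathbb Z$ be a union of wide progressions of step $g$. For $U\ge1$, at most $3+W\log_2U$ components of $Y$ meet $[0,U]$.

*Proof.* Let a finite component have endpoints $l\le h$. It contains a wide progression ending at $h$, so $h\le W(h-l+1)$. The maximum $h'$ of the preceding component therefore satisfies $h'\le l-1\le h(1-1/W)$. Hence $h\ge(1+1/W)h'$.

The second maximum is at least 1, and $(1+1/W)^W\ge2$. So at most $2+W\log_2U$ components have maximum at most $U$. At most one more meets $[0,U]$. ∎

### 6.2 Computing One Step

**Lemma 5.** Let $\Pi$ be a single configuration, or a progression of step at most $W$ on a border. Let $U\ge1$ bound its coordinates or finite endpoints. Let $\theta$ be short, let $\ell$ be a border, and let $0\le r<g\le W$. Then $(\mathrm{post}_\theta(\Pi)\cap\ell)^{[g,r]}$ has finitely many components, and they can be listed in time polynomial in $n$ and $\log U$. Their finite endpoints are at most $n^{O(1)}U$.

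The components have step $g\le W$ whatever the step of $\Pi$ was. Thus steps do not multiply from one round to the next.

### 6.3 Defining the Closed Form

We compute sets $F_0,\dots,F_K$, each stored as a list of *entries*. The only entry of $F_0$ is $\{s\}$. Define

$$F_{j+1}=\bigcup_{\ell,g,r}\ \bigcup_{\Pi,\theta}\ (\mathrm{post}_\theta(\Pi)\cap\ell)^{[g,r]}.\tag{2}$$

Here $\ell$ ranges over borders, $0\le r<g\le W$, $\Pi$ ranges over the entries of $F_j$, and $\theta$ over the representatives of Lemma 2 for $C=P$. For each $(\ell,g,r)$, the components of the inner union become entries of $F_{j+1}$. They are obtained from Lemma 5 by sorting and merging.

**Theorem 3.** Given a 2-VASS, a configuration $s$ and a state $q$, a quantifier-free formula defining $\mathrm{Reach}(s,q)$ is computable in time polynomial in $n$ and $\log(\|s\|+2)$. Its coefficients and moduli are at most $n^{O(1)}$, and its constants are at most $n^{O(|Q|^2)}(\|s\|+1)$.

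*Proof.* Every configuration in $F_j$ is reachable from $s$. Conversely, take $c_0,\dots,c_r$ from Theorem 2. If $c_{j-1}$ lies in an entry $\Pi$ of $F_{j-1}$, then $c_j$ lies in a wide progression inside some $\mathrm{post}_\theta(\Pi)\cap\ell$. By (2), $c_j\in F_j$. Hence the set of reachable configurations is exactly

$$\bigcup_{j\le K}\ \bigcup_{\Pi\text{ entry of }F_j}\ \bigcup_{\theta}\ \mathrm{post}_\theta(\Pi).\tag{3}$$

By Lemma 5, the finite endpoints in round $j$ are at most $U_j=n^{O(j)}(\|s\|+1)$. There are $2|Q|(B+1)$ borders. By Proposition 3, $F_j$ has at most $2|Q|(B+1)\,W^2(3+W\log_2U_j)$ entries. So every round takes polynomial time.

Finally, apply Proposition 2 and Lemma 1 to each term of (3) that ends in state $q$, and take the disjunction. The bounds follow from $K=O(|Q|^2)$. ∎

**Corollary 1.** Reachability in 2-VASS with unary updates is in PTIME, with the initial and target configurations given in binary.

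## 7 Containment and Equivalence

An instance consists of two 2-VASS, each with an initial configuration and a state. They define sets $X_i=\mathrm{Reach}(s_i,q_i)$. *Containment* asks whether $X_1\subseteq X_2$, and *equivalence* asks whether $X_1=X_2$.

For binary updates, $n$ is exponential. Each number in the formula of Theorem 3 still has polynomially many bits, but the least common multiple of the moduli may not. The next lemma replaces it by a small number.

**Lemma 6 (Small periods).** Every 2-VASS has an integer $N\ge1$ with $\log N=O(|Q|^4\log n)$ and the following property. Let $X=\mathrm{Reach}(s,q)$, $t\in\mathbb N^2$, $d\in\mathbb N^2\setminus\{0\}$ and $M\ge1$. If $t+jMd\in X$ for all $j\in\mathbb N$, then $t+jMd+Nd\in X$ for some $j\in\mathbb N$.

**Lemma 7 (Small counterexamples).** If $X_1\not\subseteq X_2$, then $X_1\setminus X_2$ contains a vector whose bit length is polynomial in the size of the binary encoding of the instance.

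**Theorem 4.** Containment and equivalence for 2-VASS are coNP-complete with unary updates and PSPACE-complete with binary updates.

## 8 Conclusions

Reachability sets of unary 2-VASS have closed forms that are computable in polynomial time. Unless PTIME = NP, Corollary 1 extends neither to three counters [2] nor to binary updates [1]. We have made no attempt to optimize the degree of the polynomial, and we do not know whether reachability between binary configurations is PTIME-hard.

## References

1. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015. arXiv:1412.4259.
2. D. Chistikov, W. Czerwiński, F. Mazowiecki, Ł. Orlikowski, H. Sinclair-Banks, K. Węgrzycki. The tractability border of reachability in simple vector addition systems with states. FOCS 2024. arXiv:2412.16612.
3. D. C. Cooper. Theorem proving in arithmetic without multiplication. *Machine Intelligence* 7, 1972.
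4. W. Czerwiński, I. Jecker, S. Lasota, Ł. Orlikowski. Reachability in 3-VASS is elementary. ICALP 2025.
5. M. Englert, R. Lazić, P. Totzke. Reachability in two-dimensional unary vector addition systems with states is NL-complete. LICS 2016.
6. M. Hack. The equality problem for vector addition systems is undecidable. *Theor. Comput. Sci.* 2, 1976.
7. J. Hopcroft, J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. *Theor. Comput. Sci.* 8, 1979.
8. R. Howell, L. Rosier, D. Huynh, H.-C. Yen. Some complexity bounds for problems concerning finite and 2-dimensional vector addition systems with states. *Theor. Comput. Sci.* 46, 1986.
9. F. Konečný. PTIME computation of transitive closures of octagonal relations. arXiv:1402.2102, 2014.
10. J. Leroux, G. Sutre. On flatness for 2-dimensional vector addition systems with states. CONCUR 2004.
11. F. Mazowiecki, H. Sinclair-Banks, K. Węgrzycki. Coverability in 2-VASS with one unary counter is in NP. FoSSaCS 2023.
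12. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
13. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.

## A Remaining Proofs from Section 2

**Proof of Lemma 1.** The *shape* of an atom is its coefficient vector together with its modulus, if any. Consider $\exists x\,\psi$, where $\psi$ is quantifier-free and has $O(1)$ shapes. Push negations to the atoms, and rewrite negated inequalities as inequalities.

Let $\lambda$ be the least common multiple of the nonzero coefficients of $x$. Scale the atoms containing $x$ so that it has coefficient $\pm\lambda$, replace $\lambda x$ by $x$, and conjoin $x\equiv0\pmod\lambda$. Let $\mu$ be the least common multiple of the moduli. Then

$$\exists x\,\psi\iff\bigvee_{0\le j<\mu}\Big(\psi_{-\infty}(j)\ \vee\bigvee_{(x\ge\tau)\text{ in }\psi}\psi(\tau+j)\Big),$$

where $\psi_{-\infty}$ replaces lower bounds on $x$ by false and upper bounds by true [3].

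As there are $O(1)$ shapes, $\lambda$ and $\mu$ are $C^{O(1)}$. Each new shape is determined by at most two old shapes, so there are again $O(1)$ shapes. The number of atoms and the coefficients grow polynomially, and the bound on the constants grows by a factor $C^{O(1)}$. Repeating this for $O(1)$ quantifiers, with $\forall$ treated as $\neg\exists\neg$, proves the lemma. ∎

## B Remaining Proofs from Section 5

**Proof of Lemma 3.** There is a nonzero integer triple with $d_ie_i+d_je_j+d_le_l=0$ and entries at most $2L^2$ in absolute value. If the effects span the plane, take their $2\times2$ determinants. Otherwise, use that $e_i$ and $e_j$ are linearly dependent.

Add this triple to the three exponents, or subtract it. The exponents stay positive and the final vector is unchanged. Only the junctions $u_i',\dots,u_l$ move, each by $\pm d_ie_i$ or $\pm d_le_l$, and so by at most $2L^3$.

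If none of these junctions lies on a border, their coordinates remain at least $L$, and (1) still holds. Both modified exponent vectors then lead from $s$ to $t$. One of them is lexicographically smaller, a contradiction. ∎

**Proof of Lemma 4.** Let $\theta$ have $k\le8$ loops. Regard $z$, the numbers $m_i-1$ and $z'$ as unknowns over $\mathbb N$, with $a$ and $a'$ fixed. The inequalities (1) and the equations for the final vector form a system with coefficients and constants $O(C)$. Its homogeneous solutions are the nonnegative triples $(\zeta,\nu,\zeta')$ with

$$(\zeta,0)+\sum_{i\le l}\nu_ie_i\ge0\quad(l\le k),\qquad \sum_{i\le k}\nu_ie_i=(\zeta'-\zeta,\,0).\tag{4}$$

Note that $(1,0,1)$ is one of them.

Decompose the given solution by Proposition 1, with bound $D=C^{O(1)}$. At most $E=(D+1)^{10}$ distinct homogeneous solutions occur. Put $F=3CDE$, and let $R$ be an increasing polynomial with $R(C)\ge3F$.

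If all homogeneous summands have $\nu=0$, then $m_i\le D+1$ and alternative 1 holds. Otherwise, among the summands with $\nu\ne0$, choose one $(\zeta,\nu,\zeta')$ with the largest multiplicity $b\ge1$. Then $m_i\le1+D+EDb\le3EDb$ for all $i$. So the run has size at most $Fb$. Put $\delta=\zeta'-\zeta$, so that $|\delta|\le D$.

For $0\le\tau\le b$, replace $\tau$ copies of this summand by $\tau\zeta$ copies of $(1,0,1)$. The result is a solution with the same $z$, with exponents $m-\tau\nu$, and with final value $z'-\tau\delta$. If $\delta=0$, then $\tau=1$ gives alternative 2. Assume now that $\delta\ne0$.

*Suppose $z'\le2Fb$.* The values $z'-\tau\delta$ form a progression of step $|\delta|$. It has $b+1$ elements and maximum at most $(2F+D)b\le3Fb$. So it is $R(C)$-wide.

*Suppose $z'>2Fb$.* Then the first counter exceeds $z'/2$ throughout the run. Each inequality in (1) states that a counter is nonnegative at some configuration of the run. Hence those for the first counter have slack greater than $z'/2$.

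Take exponents $m+\tau\nu$ for $0\le\tau\le\tau_0=\lfloor z'/(2CD)\rfloor$. Each junction moves by at most $\tau CD\le z'/2$, so the inequalities for the first counter hold. Those for the second counter hold by (4), and the run ends in $q(z'+\tau\delta,a')$.

These values form a progression of step $|\delta|$. It has $\tau_0+1>z'/(2CD)$ elements and maximum at most $2z'$. Since $4CD\le3F$, it is $R(C)$-wide. ∎

## C Remaining Proofs from Section 6

**Proof of Lemma 5.** Put $X=\mathrm{post}_\theta(\Pi)\cap\ell$ and $Y=X^{[g,r]}$. Then $z\in Y$ if and only if there are $l\le z\le h$ such that:

- $l$, $z$ and $h$ are congruent to $r$ modulo $g$;
- $h\le W(h-l+1)$;
- every $z''\equiv r\pmod g$ with $l\le z''\le h$ belongs to $X$.

The left endpoints of components are defined by $z\in Y\wedge z-g\notin Y$, and the right endpoints by $z\in Y\wedge z+g\notin Y$. By Proposition 2, Lemma 1 applies to both formulas with $C=W$.

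We obtain quantifier-free formulas in one variable. Their inequalities cut $\mathbb N$ into polynomially many intervals, at thresholds at most $n^{O(1)}U$. On each interval, the defined set is periodic with a period $\mu=n^{O(1)}$.

The unbounded interval contains no endpoint. Otherwise the endpoints would have positive density, contrary to Proposition 3. So all endpoints are at most $n^{O(1)}U$, and by Proposition 3 there are polynomially many. We list them by going through the intervals and the residues modulo $\mu$, and pair them in increasing order. An unpaired left endpoint starts an infinite component. ∎

## D Remaining Proofs from Section 7

**Proof of Lemma 6.** We pump a run until bounded changes to it become harmless, and then change it using only a few fixed cycles.

*Step 1: the fixed cycles.* Call a line through the origin *extreme* for a strongly connected component if it contains the nonzero effect of one of its simple cycles, and the effects of all its simple cycles lie in one closed half-plane bounded by the line. A component has at most two extreme lines. Choose the following cycles whenever they exist:

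- **(a)** For each state and each counter, a cycle at that state of size at most $L$, whose effect and drop on that counter are zero and whose effect on the other counter is nonzero.
- **(b)** For each state and each extreme line of its component, a simple cycle through that state with nonzero effect on that line.
- **(c)** For each component, two simple cycles with linearly independent effects.

Let $G$ consist of their effects together with $(1,0)$ and $(0,1)$. It has $O(|Q|)$ elements, each of norm at most $L$. Let $\Delta$ be the product of all nonzero values $|\det(\gamma,\gamma')|$ with $\gamma,\gamma'\in G$, and put $N=\Delta^{2K}$. Then $\log N=O(|Q|^4\log n)$.

Since $G$ contains the unit vectors, every nonzero coordinate of a vector of $G$ divides $\Delta$. Hence, for $\gamma\in G$ and for independent $\gamma,\gamma'\in G$ respectively,

$$\Delta(\mathbb Q\gamma\cap\mathbb Z^2)\subseteq\mathbb Z\gamma,\qquad\Delta\mathbb Z^2\subseteq\mathbb Z\gamma+\mathbb Z\gamma'.\tag{5}$$

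*Step 2: pumping.* By Theorem 1, infinitely many targets $t+jMd$ are reached through one scheme, with $k\le K$ loops. By Dickson's lemma, there are $j<j'$ such that all exponents and junctions for $j'$ are at least those for $j$.

Let $m$ be the exponents for $j$, and $m+\nu$ those for $j'$. The vectors $S_l=\sum_{i\le l}\nu_ie_i$ satisfy $S_0=0$, $S_l\ge0$ and $S_k=(j'-j)Md$. By (1), for every $\lambda\in\mathbb N$, the exponents $m+\lambda\nu$ lead to $t+(j+\lambda(j'-j))Md$.

*Step 3: patches.* Call loop $i$ *active* if $\nu_ie_i\ne0$. A counter is *low* for it if that coordinate vanishes in both $S_{i-1}$ and $S_i$. An active loop has at most one low counter, and $e_i$ is zero on it.

A *patch* for an active loop is a pair $(\pi,c)$, where $c\in\mathbb N$ and $\pi$ is a possibly empty cycle at the first state of $\beta_i$. On a low counter, $\pi$ must have effect zero and drop at most that of $\beta_i$. The *value* of the patch is $\mathrm{eff}(\pi)-ce_i$.

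The values form a monoid $\Gamma_i$ containing $\pm e_i$. If $\gamma\in\Gamma_i$ and $-b\gamma\in\Gamma_i$ for some integer $b\ge1$, then $-\gamma=-b\gamma+(b-1)\gamma\in\Gamma_i$.

We claim that there is a subspace $V_i\ni e_i$, equal to $\mathbb Q^2$ or spanned by a vector of $G$, such that

$$\Delta(V_i\cap\mathbb Z^2)\subseteq\Gamma_i.\tag{6}$$

- *There is a low counter.* Rotate $\beta_i$ to a point where this counter is smallest. The rotation shows that a cycle (a) exists at that state. Inserting that cycle into $\beta_i$ at this point, with $c=1$, gives a patch. Its value $\gamma\in G$ is parallel to $e_i$, so $\mathbb Z\gamma\subseteq\Gamma_i$. Take $V_i=\mathbb Q\gamma$.
- *There is no low counter, and the effects of all simple cycles of the component lie weakly on one side of $\mathbb Qe_i$.* Decompose $\beta_i$ into simple cycles. Their effects sum to $e_i$, so they all lie on $\mathbb Qe_i$, and one is nonzero. Thus this line is extreme, and a cycle (b) for it exists at some state of $\beta_i$. Insert it and conclude as before.
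- *There is no low counter, and there are simple cycles strictly on both sides of $\mathbb Qe_i$.* Going to such a cycle, iterating it often and returning gives patch values strictly on both sides. Together with $\pm e_i$ they positively span the plane, so $\Gamma_i$ is a group. The effect of any simple cycle of the component is a difference of two patch values. Hence $\Gamma_i$ contains the effects of the pair (c). Take $V_i=\mathbb Q^2$.

In each case, (5) gives (6). For an inactive loop put $V_i=\Gamma_i=\{0\}$.

*Step 4: choosing patches.* Let $Z_l$ be the subspace of vectors that vanish in every coordinate in which $S_l$ vanishes. Call values $\gamma_1\in\Gamma_1,\dots,\gamma_l\in\Gamma_l$ *admissible* if $\gamma_1+\dots+\gamma_i\in Z_i$ for all $i\le l$. Put
$$A_0=\{0\},\qquad A_l=(A_{l-1}+V_l)\cap Z_l.$$
By induction, $S_l\in A_l$, and $A_l$ is $\{0\}$, the plane, or a line spanned by a vector of $G$.

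We show by induction that, for $v\in A_l\cap\mathbb Z^2$, the vector $\Delta^{2l}v$ is the sum of $l$ admissible values. This is clear for $l=0$. For $l\ge1$, write $\Delta v=v_1+v_2$ with $v_1\in A_{l-1}\cap\mathbb Z^2$ and $v_2\in V_l\cap\mathbb Z^2$. This is trivial if one subspace contains the other, and follows from (5) otherwise.

By induction, $\Delta^{2l-2}(\Delta v_1)$ is a sum of $l-1$ admissible values. By (6), $\Delta^{2l-1}v_2\in\Gamma_l$. Their sum $\Delta^{2l}v$ lies in $Z_l$, which completes the induction.

Since $S_k\in A_k$, we have $d\in A_k$. Hence $Nd$ is the sum of $k$ admissible values.

*Step 5: applying the patches.* Take $\lambda$ large. For each active loop, with chosen patch $(\pi,c)$, replace $\beta_i^{m_i+\lambda\nu_i}$ by $\beta_i^{b}\,\pi\,\beta_i^{b'}$, where $b+b'=m_i+\lambda\nu_i-c$ and $|b-b'|\le1$.

Compared with the run for $m$, the junctions $u_l'$ and $u_{l+1}$ move by $\lambda S_l+\gamma_1+\dots+\gamma_l$. By admissibility, each of their coordinates either is unchanged or tends to infinity with $\lambda$. So (1) holds for large $\lambda$.

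It remains to check each $\pi$ and the two iterations adjacent to it. There the vector is $\lambda(S_{i-1}+S_i)/2+O(1)$, so every counter that is not low tends to infinity. A low counter has its original value at the start of $\pi$ and of every iteration, and the drop of $\pi$ on it is at most that of $\beta_i$.

Thus the patched path is a run. It ends with the vector $t+(j+\lambda(j'-j))Md+Nd$. ∎

**Proof of Lemma 7.** Take the formulas of Theorem 3 for $X_1$ and $X_2$, and let $M$ be a common multiple of all their moduli. Let $N$ be the product of the two numbers given by Lemma 6, and let $t\in X_1\setminus X_2$.

Define a polyhedron $\mathcal C\subseteq\mathbb R_{\ge0}^2$ as follows. For each atom $a\cdot x\ge b$, impose it if $t$ satisfies it, and impose $a\cdot x\le b-1$ otherwise. All numbers in these inequalities are bounded by some $E\ge1$ of polynomial bit length. So the vertices of $\mathcal C$ have norm at most $2E^2$, and its recession cone is generated by at most two vectors of $\mathbb N^2$ of norm at most $E$.

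Let $d$ be such a generator, let $t'\in\mathcal C\cap\mathbb N^2$, and let $i\in\{1,2\}$. Within $\mathcal C$, membership in $X_i$ depends only on residues modulo $M$. If $t'\in X_i$, then $t'+jMd\in X_i$ for all $j$. Lemma 6, periodicity and iteration then give $t'+Nd\in X_i$.

Conversely, if $t'+Nd\in X_i$, iterating this implication gives $t'+MNd\in X_i$, and hence $t'\in X_i$. So $t'$ and $t'+Nd$ belong to the same sets $X_i$.

Write $t=v+\sum_h\mu_hd_h$, where $v$ is in the convex hull of the vertices, the $d_h$ are the generators, and $\mu_h\ge0$. The integer point $t-\sum_hN\lfloor\mu_h/N\rfloor d_h$ lies in $\mathcal C$, and therefore in $X_1\setminus X_2$. Its norm is at most $2E^2+2NE$. ∎

**Proof of Theorem 4.** For the upper bounds it suffices to treat containment. By Lemma 7, we need only consider vectors of polynomial bit length. With unary updates, guess a counterexample and check it by Corollary 1. With binary updates, enumerate the candidates and use the PSPACE reachability algorithm of [1].

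Universality of nondeterministic automata over a one-letter alphabet is coNP-hard [13]. Give each transition of such an automaton the update $(1,0)$, and connect the accepting states to a new state by zero updates. Start with both counters zero. The automaton is universal if and only if the reachability set at the new state contains, or equivalently equals, $\mathbb N\times\{0\}$. That set is the reachability set of a single loop $(1,0)$. This proves coNP-hardness of both problems.

With binary updates, deciding $t\in X=\mathrm{Reach}(s,q)$ is PSPACE-hard [1]. This condition is equivalent both to $\{t\}\subseteq X$ and to $X\cup\{t\}=X$. The set $\{t\}$ is the reachability set of a system without transitions. The set $X\cup\{t\}$ is obtained by adding fresh initial and final states, connected by zero updates to the old ones, and one transition between them that produces $t$. This proves PSPACE-hardness of both problems. ∎
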